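\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\At}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Navier-Stokes equations without normally hyperbolic reduction]{Steadily forced Navier-Stokes equations on a closed surface can have no normally hyperbolic inertial manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Navier-Stokes equations on a smooth torus of revolution in ${\bf R}^3$. We construct such a surface and a smooth time-independent force for which there is no normally hyperbolic inertial manifold, smooth or Lipschitz, of any finite dimension. The cone condition also fails in every dimension. The proof compares the spectra of two axisymmetric equilibria. These spectra are adjusted by two parameters: a swirl profile and a small corrugation of the surface.
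\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a negative answer to the inertial manifold problem for the Navier-Stokes (NS) equations on closed surfaces, in the class of normally hyperbolic manifolds. An inertial manifold is a finite-dimensional positively invariant Lipschitz manifold that attracts all solutions exponentially. The notion is due to Foias, Sell and Temam \cite{FST}. Whether the two-dimensional NS equations possess one has been open since that work, see \cite{Ze,KZ3,VN}.

Our result can be summarized as follows. There are a smooth embedded torus of revolution and a smooth steady force such that the global attractor lies in no finite-dimensional normally hyperbolic manifold and satisfies no cone condition. Normal hyperbolicity is the property that makes an invariant manifold survive perturbations of the equation \cite{Ma}. The spectral gap method and the spatial averaging method both produce manifolds of this kind \cite{RT,MS,KZ1}, and the cone condition is the usual tool for constructing them \cite{Rob,Ze}.

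The result has two limitations. The surface is curved, so the problem remains open for the flat torus and for plane domains. Also, we do not exclude inertial manifolds that are not normally hyperbolic; such manifolds exist for some reaction-diffusion systems \cite{Ro2}.

Let us recall what is known. Existence for the periodic NS equations was claimed in \cite{Kw}, but the argument contains an error, explained in \cite{KZ3}. Positive results concern regularized models \cite{Kos,GG}, or truncated equations near a small periodic flow on a sphere \cite{VN}. Equations with no inertial manifold have been found among abstract or nonlocal parabolic problems \cite{Ro1,EKZ} and among reaction-diffusion-advection systems \cite{KZ2}. The closest predecessors of our theorem are due to Mallet-Paret, Sell and Shao \cite{MSS} and to Romanov \cite{Ro1,Ro2}. They exclude normally hyperbolic inertial manifolds for reaction-diffusion equations in dimensions four and three, by comparing the spectra of several equilibria. In all these counterexamples the nonlinearity is chosen for the purpose. We know of no earlier one for the autonomous NS equations.

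Our construction resembles the scheme by which Vakulenko \cite{Va} applied Pol\'a\v cik's realization of vector fields \cite{Po} to Marangoni convection. The nonlinearity of a fluid model is fixed, but its linearization can be designed, in two steps. First, the source creates a profile that depends on a single variable $y$. The spectral problem then splits into ordinary differential equations, one for each wave number, and the profile governs their eigenvalues. Second, a small correction controls finitely many linear functionals, which can be prescribed at will because certain exponentials are linearly independent. In \cite{Va} this scheme opens a spectral gap and yields an invariant manifold. Here we rule out every gap, and use a version of the second step to produce unstable modes.

We meet two main difficulties. The first is that the two-dimensional Laplacian may have arbitrarily long spectral gaps, so the arguments of \cite{MSS,Ro1} are not available. We therefore do not try to show that two equilibria $p,q$ have no common gap. We show that the modes preceding a gap cannot be distributed among the wave numbers in the same way at $p$ and at $q$. This suffices, since the axisymmetric part of the attractor is connected.

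The second difficulty is that this comparison works only above some frequency threshold. Manifolds of low dimension must be excluded by producing many unstable modes, and this must be done without raising the threshold.

The construction has a simple physical meaning. The surface is the boundary of a thin washer with a very narrow bore. The force spins the fluid inside the bore only. In the state $p$ the fluid outside the bore is at rest. In the state $q$ a weak flux passes through the bore and carries angular momentum out of it, which creates a strong shear on the outer rim. The shear enhances the dissipation of the modes that live on the rim, and this causes the mismatch between $p$ and $q$. A small corrugation of the bore sustains the flux by centrifugal forces and makes $q$ unstable in as many directions as we wish. Modes with large wave numbers hardly penetrate the bore, so the threshold does not depend on the corrugation.

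Section \ref{s:eq} states the equations, and Section \ref{s:main} the theorem. Section \ref{s:obs} derives a spectral obstruction for semiflows with rotational symmetry. The surface and the force are defined in Section \ref{s:geo}. In Section \ref{s:spec} we compare the two spectra, and in Section \ref{s:con} we choose the corrugation. Section \ref{s:proof} assembles the proof.

We write $C,C_0$ for positive constants independent of the parameters $b,\eps,\rho$ introduced below. Constants $C_b$ may depend on $b$, but not on $\eps$ or $\rho$. Both $C$ and $C_b$ may change from one formula to the next.

\section{Navier-Stokes equations on a torus of revolution}\label{s:eq}

Let $\Sigma\subset{\bf R}^3$ be obtained by rotating a smooth simple closed curve around an axis that it does not meet. Let $x$ be the angle of rotation, $y$ the arclength along the curve, and $r(y)>0$ the distance to the axis. The metric is $r^2dx^2+dy^2$, and the Gauss curvature is $K=-r''/r$. We consider
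\begin{equation}\label{NS}
u_t+\nabla_uu+\nabla\Pi=2\nu\operatorname{div}\operatorname{Def}u+f,\qquad\operatorname{div}u=0 .
\end{equation}
Here $\Pi$ is the pressure and $\operatorname{Def}u$ is the symmetric part of $\nabla u$, see \cite{EM,PSW}. The substitution $u\mapsto\nu u(\nu t)$, $f\mapsto\nu^2f$ allows us to take $\nu=1$.

The Killing fields of $\Sigma$ are the multiples of $\partial_x$. The phase space $\HH$ consists of the divergence-free $L^2$ fields orthogonal to $\partial_x$, that is, those with zero angular momentum. We take a smooth force $f=\varphi(y)\partial_x\in\HH$.

The inequalities of Korn and Ladyzhenskaya hold on $\Sigma$, so the usual two-dimensional theory applies \cite{Te,BV,He}. We need the following facts.

({\bf F1}) Equation \eqref{NS} defines a semiflow $S^t$ on $\HH$. The maps $S^t$ are $C^1$, and $DS^t(u)$ is compact for $t>0$.

({\bf F2}) There is a compact global attractor $\At$. The restriction of $S^t$ to the subspace of axisymmetric fields has a \emph{connected} global attractor $\At_0\subset\At$.

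({\bf F3}) At an equilibrium, $DS^t=e^{-tT}$, where $T$ is sectorial with compact resolvent. The attractor contains a local unstable manifold, tangent to the spectral subspace of $T$ for $\re\lambda<0$.

An axisymmetric divergence-free field has the form
\begin{equation}\label{axi}
u=\Omega(y)\,\partial_x+c\,r^{-1}\partial_y ,
\end{equation}
where the number $c$ is the meridional flux. It belongs to $\HH$ if $\int r^3\Omega\,dy=0$. Testing \eqref{NS} with fields of the same form gives
\begin{align}
r^3\Omega_t+c\,(r^2\Omega)'&=(r^3\Omega')'+r^3\varphi,\label{swirl}\\
Ic_t+Dc&=\int rr'\Omega^2\,dy,\label{flux}
\end{align}
where $I=\int r^{-1}dy$ and $D=4\int r'^2r^{-3}dy$. Integrals without limits are taken over the whole meridian.

The complexification of $\HH$ is the orthogonal sum of the spaces $\HH_n$ of fields proportional to $e^{inx}$. At an axisymmetric point, $DS^t$ preserves each $\HH_n$. For functions of $y$ we use the norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$ of $L^2(r\,dy)$, and for real $\kappa>0$ we set
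$$
H_\kappa w=-r^{-1}(rw')'+\kappa^2r^{-2}w .
$$

A field in $\HH_n$, $n\ge1$, has a stream function $\psi(y)e^{inx}$ and is determined by its vorticity $\omega(y)e^{inx}$, where $\omega=-H_n\psi$. The curl of its viscous term is $-H_n\omega+2K\omega+2K'\psi'$. Let $Z=-(r^2\Omega)'/r$ be the vorticity of an equilibrium \eqref{axi}. On $\HH_n$ the operator $T$ then takes the form
\begin{equation}\label{Tn}
\begin{gathered}
T_n=H_n+in\Omega+cr^{-1}\partial_y+G,\\
G=-2K+(2K'\partial_y-inr^{-1}Z')H_n^{-1}.
\end{gathered}
\end{equation}
The terms $in\Omega$ and $cr^{-1}\partial_y$ are skew-symmetric.

\section{Main result}\label{s:main}

We first define normal hyperbolicity in a way that does not require tangent spaces. A set $\MM\subset\HH$ is an $N$-dimensional Lipschitz manifold if each of its points has a relative neighborhood that is bi-Lipschitz equivalent to an open subset of ${\bf R}^N$. If $\At\subset\MM$ and $u\in\At$, put
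$$
\alpha_t(u)=\liminf_{\substack{v,w\to u\\ v,w\in\MM,\ v\ne w}}\frac{|S^tv-S^tw|}{|v-w|},\qquad
\beta_t(u)=\limsup_{v\to u}\frac{\operatorname{dist}(S^tv,\MM)}{|v-u|},
$$
where $|\cdot|$ is the norm of $\HH$. These numbers measure the contraction along $\MM$ and towards $\MM$.

\begin{definition}\label{d:NH}
A Lipschitz manifold $\MM\supset\At$ is normally hyperbolic over $\At$ if $\alpha_t>0$ on $\At$ for large $t$, and $\sup_{\At}\beta_t/\alpha_t\to0$ as $t\to\infty$.
\end{definition}

The rates may vary from point to point, and $\MM$ need not be a graph or be invariant under rotations.

Next, let $P$ be an orthogonal projector of finite rank that commutes with rotations, for example a spectral projector of the Stokes operator. For $l>0$ let $\mathcal C=\{w:\ |w-Pw|\le l|Pw|\}$.

\begin{definition}\label{d:cone}
The cone condition holds for $(P,l)$ if $u-v\in\mathcal C$ and $DS^t(u)\mathcal C\subset\mathcal C$ for all $u,v\in\At$ and $t\ge0$.
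\end{definition}

Both requirements follow from the usual strong squeezing property. Finally, let $\sigma_1(t,u)\ge\sigma_2(t,u)\ge\dots$ be the singular values of $DS^t(u)$.

\begin{theorem}\label{main}
There is a $C^\infty$ embedded torus of revolution $\Sigma$ such that for every $\nu>0$ one can find a time-independent $C^\infty$ force $f\in\HH$ with the following properties.

{\rm({\bf i})} No finite-dimensional Lipschitz manifold containing $\At$ is normally hyperbolic over $\At$.

{\rm({\bf ii})} The cone condition fails for every pair $(P,l)$.

{\rm({\bf iii})} There is $N_*$ such that, for each $N\ge N_*$ and every sufficiently large integer $t$, some $u\in\At$ satisfies $\sigma_N(t,u)=\sigma_{N+1}(t,u)$.
\end{theorem}

{\bf Corollary.} {\em For this surface and this force, equation \eqref{NS} has no normally hyperbolic $C^1$ inertial manifold. Nor can one be obtained after a bi-Lipschitz change of variables in a neighborhood of the attractor.}

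\section{A spectral obstruction for semiflows with rotational symmetry}\label{s:obs}

In this section the surface and the axisymmetric force are arbitrary. Let $u$ be an axisymmetric equilibrium. We denote by
$$
a_{n,1}(u)\le a_{n,2}(u)\le\dots
$$
the real parts of the eigenvalues of $T$ on $\HH_n$, repeated according to algebraic multiplicity. We set $a_{n,0}=-\infty$, and $a_{n,j}=+\infty$ if there are fewer than $j$ eigenvalues. Let
$$
\NN_u(n,\Lambda)=\#\{j\ge1:\ a_{n,j}(u)\le\Lambda\}.
$$

We call a sequence of nonnegative integers $(d_n)_{n\ge0}$ \emph{adapted to $u$} if
\begin{equation}\label{adapt}
a_{n,d_n}(u)\le a_{n',d_{n'}+1}(u)\quad\text{for all }n,n'\ge0 .
\end{equation}
In that case the level $\Lambda_u=\sup_na_{n,d_n}(u)$ satisfies, for every $n$,
\begin{equation}\label{level}
\NN_u(n,\Lambda)\le d_n\ \text{ if }\Lambda<\Lambda_u,\qquad
\NN_u(n,\Lambda)\ge d_n\ \text{ if }\Lambda\ge\Lambda_u .
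\end{equation}

The first lemma is a Lipschitz version of the relation between domination and singular values, see \cite{BG}.

\begin{lemma}\label{l:sing}
If an $N$-dimensional Lipschitz manifold $\MM$, $N\ge1$, is normally hyperbolic over $\At$, then $\sigma_N(t,\cdot)>\sigma_{N+1}(t,\cdot)$ on $\At$ for all large $t$.
\end{lemma}

{\bf Proof}. Fix $u\in\At$ and $t>0$. Consider the orthogonal projection onto the first $N-1$ right singular vectors of $DS^t(u)$. By invariance of domain, it is not injective on any neighborhood of $u$ in $\MM$. So there are distinct $v,w\in\MM$, arbitrarily close to $u$, with $|DS^t(u)(v-w)|\le\sigma_N|v-w|$. Since $S^t$ is $C^1$, we get $\alpha_t(u)\le\sigma_N$.

Since $\At$ is compact, there is a constant $C_\MM$ with the following property. If $0<\delta'\le\delta$ and $\delta$ is small, the part of $\MM$ within distance $\delta$ of a point of $\At$ can be covered by $C_\MM(\delta/\delta')^N$ balls of radius $\delta'$.

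Write $\sigma=\sigma_{N+1}$ and suppose that $\beta_t(u)<\beta<\sigma$. The set $\{S^tu+DS^t(u)w:\ |w|\le\delta\}$ contains an $(N+1)$-dimensional ball of radius $\sigma\delta$ centered at $S^tu$. For small $\delta$, each point of this ball is at distance less than $\beta\delta$ from $\MM$. Hence the ball is covered by $C_\MM(2\sigma/\beta)^N$ balls of radius $2\beta\delta$. Comparing volumes gives
$$
(\sigma/2\beta)^{N+1}\le C_\MM(2\sigma/\beta)^N .
$$
It follows that $\sigma_{N+1}\le C'_\MM\beta_t(u)$, with $C'_\MM$ independent of $u$ and $t$. Definition \ref{d:NH} now gives the claim. \qed

\begin{proposition}\label{p:obs}
Let $p,q$ be axisymmetric equilibria, with $a_{0,m}(q)<0$ for some $m\ge1$. Let $N_*$ be the dimension of the unstable manifold of $q$. If one of the assertions {\rm({\bf i})--({\bf iii})} of Theorem \ref{main} fails, then some sequence $(d_n)$ with $d_0\ge m$ is adapted to both $p$ and $q$.
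\end{proposition}

{\bf Proof}. A Lipschitz manifold that contains $\At$ contains the local unstable manifold of $q$, so its dimension is at least $N_*$. By Lemma \ref{l:sing}, failure of ({\bf i}) implies failure of ({\bf iii}).

\emph{Suppose that {\rm({\bf iii})} fails.} Then for some $N\ge N_*$ and infinitely many integers $t$, we have $\sigma_N>\sigma_{N+1}$ on $\At$. For these $t$, the projector onto the first $N$ right singular vectors of $DS^t(u)$ is continuous in $u$. For $u\in\At_0$ it commutes with rotations. As $\At_0$ is connected, its rank $d_n(t)\le N$ on $\HH_n$ is the same at $p$ and at $q$. Pass to a subsequence of times along which each $d_n(t)$ is eventually equal to a constant $d_n$.

We use K\"onig's formula \cite{Ko}. If $L$ is a compact operator with eigenvalues $\lambda_j(L)$ ordered by decreasing modulus, and $s_j$ denotes the $j$-th singular value, then $s_j(L^t)^{1/t}\to|\lambda_j(L)|$ as $t\to\infty$ through the integers. At $p$ and at $q$, if $d_n\ge1$, we have for large $t$ in our subsequence
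$$
s_{d_n}(e^{-tT}|_{\HH_n})\ge\sigma_N>\sigma_{N+1}\ge s_{d_{n'}+1}(e^{-tT}|_{\HH_{n'}}).
$$
Taking $t$-th roots gives \eqref{adapt}. Since $N\ge N_*$, we also have $\lim\sigma_{N+1}(t,q)^{1/t}\le1$. Thus $a_{0,d_0+1}(q)\ge0$, and so $d_0\ge m$.

\emph{Suppose that {\rm({\bf ii})} fails.} Let $d_n$ be the rank of $P$ on $\HH_n$. The unstable subspace of $q$ is tangent to a submanifold of $\At$, so it lies in $\mathcal C$. Therefore $P$ is injective on it, and $d_0\ge m$.

Assume that \eqref{adapt} is false at $p$ or at $q$. Choose numbers with
$$
a_{n',d_{n'}+1}<\Lambda'<\Lambda<a_{n,d_n};
$$
necessarily $n\ne n'$. We work with real fields. By counting dimensions, the range of $P$ contains a unit vector $w$ with wave numbers $\pm n$ whose spectral projection for $\re\lambda\le\Lambda$ vanishes. Then $|e^{-tT}w|=O(e^{-\Lambda t})$.

For the wave numbers $\pm n'$, the spectral subspace for $\re\lambda<\Lambda'$ has dimension larger than the rank of $P$. For each $t$ it therefore contains a unit vector $w_t$ with $Pe^{-tT}w_t=0$, and $e^{\Lambda't}|e^{-tT}w_t|$ is bounded away from zero. Different wave numbers are orthogonal, so $w+lw_t\in\mathcal C$. But $e^{-tT}(w+lw_t)\notin\mathcal C$ for large $t$, a contradiction. \qed

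\section{The surface, the force and auxiliary estimates}\label{s:geo}

\subsection{The surface}

Fix a smooth nondecreasing function $\theta(s)$ that vanishes for $s\le1$, is positive for $s>1$, and equals $\pi/2$ for $s\ge2$. Put $W(s)=\int_0^s\sin\theta$. Then $W$ is convex, and $W(s)=s-w_0$ for $s\ge2$, where $1<w_0<2$.

The parameters are numbers $0<b\le1/8$ and $0<\eps\ll b$, and a function $\rho$ with
\begin{equation}\label{rho}
\rho-1\in C_c^\infty(0,b),\qquad\|\rho-1\|_{C^3}\le1/2 .
\end{equation}
Set $Y=1+bw_0+\eps(w_0-1)$ and
$$
r(y)=\begin{cases}
1-bW(|y|/b),&|y|\le1/2,\\
\eps+\eps W((Y-|y|)/\eps),&1/2\le|y|\le Y,\\
\eps\rho(s),&y=Y+s,\quad0\le s\le h .
\end{cases}
$$
The first two expressions agree near $|y|=1/2$. We identify $y=-Y$ with $y=Y+h$. The length $h$ is determined by
$$
\int_0^h\sqrt{1-\eps^2\rho'^2}\,ds=2(b-\eps)\int_0^2\cos\theta\,ds .
$$
This says that the inner and outer walls have the same height. Thus $r$ comes from a smooth simple closed meridian, whose length is less than $4$. As $\eps\to0$, $h$ tends to a number $h_*\in(2b,4b)$.

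We call $|y|\le b$ the \emph{belt}, $|y|\le Y$ the \emph{outer part}, and $0\le s\le h$ the \emph{bore}. On the belt $r=1$. Everywhere,
\begin{equation}\label{geo}
\begin{gathered}
\eps/2\le r\le1,\qquad|r'|\le1,\qquad r''/r\ge-C/b,\\
r^2|K|\le C/b,\qquad r^3|K'|\le C_b .
\end{gathered}
\end{equation}
On the outer part $r$ is comparable to $\eps+Y-|y|$. Hence
\begin{equation}\label{ints}
\Big|\int_0^yr^{-3}\Big|\le Cr(y)^{-2}\quad(|y|\le Y),\qquad\int_{-Y}^Yr^{-1}\le C|\log\eps| .
\end{equation}

\subsection{The force and two axisymmetric fields}

Fix $\vartheta\in C_c^\infty(-1,1)$ with $\vartheta\ge0$, $|\vartheta'|\le1/10$, and $\vartheta>0$ on $[-0.99,0.99]$. Choose an absolute constant $R\ge1$ such that
\begin{equation}\label{R}
R\vartheta\ge80\quad\text{on }[-0.99,0.99],
\end{equation}
and put $J=R/b$. Fix also a nonzero function $\zeta\in C_c^\infty(b,2b)$, $\zeta\ge0$, depending only on $b$.

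For an amplitude $A$ to be determined, let $\Omega_p=\eps^{-3}A\zeta'(s)$ in the bore and $\Omega_p=0$ elsewhere. Set
\begin{equation}\label{force}
p=\Omega_p\partial_x,\qquad f=-\Omega_p''\,\partial_x .
\end{equation}
Since $r=\eps$ on the support of $\Omega_p$, both fields belong to $\HH$, and $p$ is an equilibrium of \eqref{swirl}, \eqref{flux}.

The second field is $q=\Omega_q\partial_x+\eps r^{-1}\partial_y$, where
\begin{equation}\label{Oq}
r^3\Omega_q'-\eps r^2\Omega_q=J+r^3\Omega_p',\qquad\int r^3\Omega_q\,dy=0 .
\end{equation}
It is a steady solution of \eqref{swirl}. Equation \eqref{flux} will be arranged in Section \ref{s:con}.

Below, solutions of differential equations in the bore are continued to $0\le s\le5b$, so that their limits as $\eps\to0$ make sense.

\begin{lemma}\label{l:q}
Let $\rho$ satisfy \eqref{rho} and let $\eps<\eps_0(b)$. There are a unique number $A$ and a unique smooth periodic function $\Omega_q$ satisfying \eqref{Oq}. They depend continuously on $\rho$ and have the following properties.

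{\rm(a)} On the outer part, $|\Omega_q^{(j)}|\le C_br^{-2-j}$ for $j=0,1,2$. For both $p$ and $q$, the bound $|\Omega|+|Z'|\le C_br^{-3}$ holds everywhere.

{\rm(b)} If $|y|\le4b$, then $|\Omega_q(y)-\Omega_q(0)|\le64R$.

{\rm(c)} The restriction of $\Omega_q$ to the belt extends to an entire function, and $\re\Omega_q'(y)\ge J/2$ for complex $|y|\le2b$.

{\rm(d)} As $\eps\to0$, the function $V(s)=\eps^3\Omega_q(Y+s)$ converges in $C^2$, uniformly in $\rho$, to the function $V_*$ determined, together with a number $A_*$, by
\begin{equation}\label{Vstar}
\rho^3V_*'-\rho^2V_*=J+A_*\zeta'',\qquad V_*(0)=V_*(h_*)=0 .
\end{equation}
\end{lemma}

{\bf Proof}. We solve the differential equation on $[-Y,Y+h]$, with $\Omega_0=\Omega_q(0)$ and $A$ as unknowns. Let $\mathcal E(y)=\exp\int_0^y\eps/r$. By \eqref{ints}, $\mathcal E\to1$ uniformly on the outer part, where
\begin{equation}\label{outer}
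\Omega_q=\mathcal E\Big(\Omega_0+J\int_0^yr^{-3}\mathcal E^{-1}\Big).
\end{equation}
In particular $\eps^3\Omega_q(\pm Y)=O(\eps^3)\Omega_0+O(\eps)$. In the bore, $\rho^3V'-\rho^2V=J+A\zeta''$.

Periodicity means $V(h)=\eps^3\Omega_q(-Y)$. In this linear equation the coefficient of $\Omega_0$ is $O(\eps^3)$, and that of $A$ tends to
$$
e^{h_*}\int e^{-s}\zeta''\,ds=e^{h_*}\int e^{-s}\zeta\,ds>0 .
$$
In the equation $\int r^3\Omega_q=0$, the coefficient of $\Omega_0$ is $\int r^3\mathcal E\ge1/C$. All other coefficients and free terms of the two equations are bounded by $C_b$. So the system has a unique solution, with $|A|+|\Omega_0|\le C_b$. Then $V(0)$ and $V(h)$ are $O(\eps)$, and (d) follows.

The outer bounds in (a) follow from \eqref{outer}, \eqref{ints} and \eqref{Oq}. In the bore, $\Omega,\Omega',\Omega''$ are $O(\eps^{-3})$ for both fields. The formula $Z'=-(r\Omega''+3r'\Omega'+2r''\Omega)$ completes (a).

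If $|y|\le4b$, then $r\ge1/2$, so $|\Omega_q'|\le8(J+\eps C_b)\le16J$. This gives (b). On the belt $\Omega_q'=(J+\eps\Omega_0)e^{\eps y}$, which gives (c). \qed

\subsection{Axisymmetric modes at $p$}

\begin{lemma}\label{l:p0}
For $m\ge2$ we have $a_{0,m}(p)\ge(\pi(m-2)/4)^2-C/b$.
\end{lemma}

{\bf Proof}. Since $r'\Omega_p=0$, the linearization of \eqref{swirl}, \eqref{flux} at $p$ is triangular. The eigenvalues of $T$ on $\HH_0$ are $D/I$ and the nonzero eigenvalues of $w\mapsto-r^{-3}(r^3w')'$. The substitution $v=r^{3/2}w$ turns this operator into
$$
-v''+\Big(\frac{3r''}{2r}+\frac{3r'^2}{4r^2}\Big)v
$$
on a circle of length less than $4$. The potential is at least $-C/b$ by \eqref{geo}, and the min-max principle applies. \qed

\section{Spectra of the two linear operators}\label{s:spec}

For $n\ge1$, formula \eqref{Tn} defines $T_n$ and $\NN_q(n,\Lambda)$ whether or not $q$ is an equilibrium. Throughout this section $\rho$ satisfies \eqref{rho} and $\eps<\eps_0(b)$. \emph{The word ``large'' refers to thresholds that depend on $b$ only.}

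\subsection{Some preliminaries}

Let $\mu_1(\kappa)\le\mu_2(\kappa)\le\dots$ be the eigenvalues of $H_\kappa$, and let $\NN_0(\kappa,\Lambda)$ be the number of those not exceeding $\Lambda$. Since $r\le1$, the min-max principle gives $\mu_j(\kappa)\ge\kappa^2$ and
\begin{equation}\label{mono}
\mu_j(\kappa)+\tilde\kappa^2-\kappa^2\le\mu_j(\tilde\kappa)\le(\tilde\kappa/\kappa)^2\mu_j(\kappa),\qquad\tilde\kappa\ge\kappa .
\end{equation}
Test functions supported in the belt give
\begin{equation}\label{lower}
\NN_0(\kappa,\Lambda)\ge\big\lfloor(2b/\pi)\sqrt{\Lambda-\kappa^2}\big\rfloor,\qquad\Lambda\ge\kappa^2 .
\end{equation}

Put $E_\kappa=\kappa^2(1-b)^{-2}\le(1+3b)\kappa^2$. We impose Neumann conditions at $y=\pm4b$. Outside $[-4b,4b]$ we have $r<1-2b$, so the potential exceeds $E_\kappa$. Inside, $1/2\le r\le1$. Thus, for large $\kappa$,
\begin{equation}\label{upper}
\NN_0(\kappa,E_\kappa)\le1+(8b/\pi)\sqrt{6b}\,\kappa\le7b^{3/2}\kappa .
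\end{equation}

The next two estimates show that the bore has little effect on large wave numbers. They are proved in the Appendix. We write
$$
B=in(\Omega-\Omega(0))+cr^{-1}\partial_y ,
$$
so that $T_n=H_n+B+G+in\Omega(0)$.

\begin{lemma}\label{l:G}
There is an absolute constant $C_0\ge1$ such that, at $p$ and at $q$ and for large $n$,
$$
|\langle Gv,w\rangle|\le(C_0/b)\,\|v/r\|\,\|w/r\| .
$$
\end{lemma}

\begin{lemma}\label{l:B}
Let $n$ be large and let $v$ lie in the spectral subspace of $H_n$ for $[0,E_n]$. Then $\|Bv\|\le B_*\|v\|$, where $B_*=1$ at $p$ and $B_*=70Rn$ at $q$.
\end{lemma}

\subsection{Main result on the spectra}

From now on $b$ is fixed and satisfies
\begin{equation}\label{b}
b^{-1/2}\ge\max\{128C_0,\ 2\cdot10^5R^2\}.
\end{equation}

\begin{proposition}\label{p:spec}
There is $k_0>0$, independent of $\rho$ and $\eps$, such that for every real $k\ge k_0$ one can find integers $n_1,n_2\ge1$ with
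\begin{align}
\NN_p(n_1,k^2-1)&>\NN_q(n_1,(k+4)^2),\label{mis1}\\
\NN_p(n_2,k^2)&<\NN_q(n_2,(k+4)^2).\label{mis2}
\end{align}
\end{proposition}

The proof uses three lemmas. The first is an inertia argument of the classical type \cite{OS}.

\begin{lemma}\label{l:gap}
Let $u\in\{p,q\}$, let $n$ be large, and let $\Lambda\le E_n$. Suppose that $H_n$ has no eigenvalues in $(\Lambda-g_-,\Lambda+g_+)$, where
$$
g_\pm\ge8C_0/b,\qquad g_-g_+>4B_*^2 .
$$
Then $\NN_u(n,\Lambda)=\NN_0(n,\Lambda)$.
\end{lemma}

{\bf Proof}. The term $in\Omega(0)$ does not change real parts. The operators $H_n+\tau(B+G)$, $0\le\tau\le1$, are sectorial uniformly in $\tau$ and have compact resolvents. By continuity of their Riesz projections, it suffices to show that none of them has an eigenvalue with real part $\Lambda$.

Let $w$ be an eigenfunction for such an eigenvalue. Split it as $w=w_-+w_+$ according to the spectrum of $H_n$ below and above $\Lambda$. The number $\langle w,w_+-w_-\rangle$ is real, so
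$$
\re\langle(H_n+\tau B+\tau G-\Lambda)w,\ w_+-w_-\rangle=0 .
$$
Since $B$ is skew-symmetric, its contribution is $2\tau\re\langle Bw_-,w_+\rangle$. Put $\eta=C_0/(bn^2)\le1/4$. By Lemma \ref{l:G}, the contribution of $G$ is at most
$$
\eta\langle H_nw_-,w_-\rangle+\eta\langle H_nw_+,w_+\rangle
$$
in absolute value. Moreover $\eta\Lambda\le2C_0/b\le g_\pm/4$. With Lemma \ref{l:B} we obtain
$$
0\ge\tfrac12g_-\|w_-\|^2+\tfrac12g_+\|w_+\|^2-2B_*\|w_-\|\,\|w_+\| .
$$
This quadratic form is positive definite, so $w=0$. \qed

\begin{lemma}\label{l:pcount}
If $n$ is large and $\Lambda+n\le E_n$, there is $\Lambda'\in(\Lambda,\Lambda+n)$ with $\NN_p(n,\Lambda')=\NN_0(n,\Lambda')$.
\end{lemma}

{\bf Proof}. By \eqref{upper}, the spectrum of $H_n$ divides $(\Lambda,\Lambda+n)$ into at most $8b^{3/2}n$ intervals. Let $\Lambda'$ be the midpoint of the longest one. By \eqref{b}, Lemma \ref{l:gap} applies with $g_\pm=b^{-3/2}/16$. \qed

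\medskip
The third lemma expresses the enhanced dissipation on the belt. It uses complex deformation, a method that goes back to \cite{AC}. For the model Couette problem, the corresponding displacement of eigenvalues is well known \cite{Sh}.

\begin{lemma}\label{l:qcount}
For large $n$ we have $\NN_q(n,n^2+15n)\le b\sqrt n/2$.
\end{lemma}

{\bf Proof}. Let $\mathcal V$ be the sum of the root spaces of $T_n$ with $\re\lambda\le n^2+15n$, and let $d=\dim\mathcal V$. For $\omega\in\mathcal V$ put $\phi=H_n^{-1}\omega$. On the belt,
$$
T_n\omega=-\omega''+n^2\omega+in\Omega_q\omega+\eps\omega'+in\Omega_q''\phi,\qquad-\phi''+n^2\phi=\omega .
$$
Written for a basis of $\mathcal V$, this is a closed linear system of ordinary differential equations with entire coefficients. So the restrictions of $\omega$ and $\phi$ to the belt extend to entire functions.

Let $\gamma(y)=y-ib\vartheta(y/b)$. Define $\omega^\gamma=\omega\circ\gamma$ on the belt and $\omega^\gamma=\omega$ elsewhere, and likewise for other functions. Since $\gamma(y)=y$ near $\pm b$, these functions are smooth. The map $\omega\mapsto\omega^\gamma$ is injective. Hence the operator $T^\gamma:\omega^\gamma\mapsto(T_n\omega)^\gamma$, defined on a $d$-dimensional space, is similar to $T_n|_{\mathcal V}$.

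The operator $T^\gamma$ is given by \eqref{Tn}, with $\Omega_q^\gamma$ in place of $\Omega_q$ and $g\partial_y$ in place of $\partial_y$, where $g=1/\gamma'$. As $|\vartheta'|\le1/10$, we have $\re g^2\ge0.97$. Integration by parts shows that the deformed operator $H_n^\gamma$ satisfies
$$
\re\langle H_n^\gamma w,w\rangle\ge0.9\|w'\|^2+n^2\|w/r\|^2-C_b\|w\|^2 .
$$
The drift contributes $\eps\re\int(g-1)w'\bar w\,dy$, which is absorbed by the first and last terms. The deformed term $G$ contributes at most $C_b\|w/r\|^2$, as shown in the Appendix. Finally, Lemma \ref{l:q}(c) gives, on the belt,
$$
\re(in\Omega_q^\gamma)=n\int_0^{b\vartheta(y/b)}\re\Omega_q'(y-is)\,ds\ge\tfrac12nR\,\vartheta(y/b).
$$
Therefore, for $w=\omega^\gamma$,
\begin{equation}\label{form}
\re\langle T^\gamma w,w\rangle\ge\tfrac12\|w'\|^2+\langle Uw,w\rangle,\qquad U=\frac{n^2-C_b}{r^2}+\tfrac12nR\,\vartheta(y/b).
\end{equation}

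For large $n$ we have $U\ge n^2-n$ everywhere. We also have $U\ge n^2+32n$ outside the two intervals $0.99b\le|y|\le1.01b$. Between the intervals this follows from \eqref{R}, and beyond them from $r\le1-bW(1.01)$.

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the form on the right of \eqref{form}. Neumann bracketing at the ends of the two intervals, each of length $b/50$, gives
$$
\#\{j:\ \lambda_j<n^2+31n\}\le2\Big(1+\frac{b\sqrt{128n}}{50\pi}\Big)\le2+0.15\,b\sqrt n .
$$
Summing \eqref{form} over an orthonormal basis, we get
$$
\lambda_1+\dots+\lambda_d\le\re\operatorname{tr}T^\gamma\le d(n^2+15n).
$$
The numbers $\lambda_j-n^2+n$, $j\le d$, are thus nonnegative with mean at most $16n$. At least half of them are less than $32n$. So $d\le4+0.3\,b\sqrt n$. \qed

\medskip
{\bf Proof of Proposition \ref{p:spec}}. \emph{Choice of $n_1$.} Take $n=\lfloor k\rfloor-2$. For large $k$,
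$$
n^2+3n\le k^2-1,\qquad(k+4)^2\le n^2+15n .
$$
By Lemma \ref{l:pcount}, \eqref{lower} and Lemma \ref{l:qcount},
$$
\NN_p(n,k^2-1)\ge\NN_0(n,n^2+2n)>b\sqrt n/2\ge\NN_q(n,(k+4)^2).
$$

\emph{Choice of $n_2$.} We look for an eigenvalue of $H_n$ that lies slightly above $k^2$ and is followed by a long gap. Let $\kappa_*=(1-b/2)k$ and $M=\NN_0(\kappa_*,k^2)$. By \eqref{lower} and \eqref{upper}, $1\le M\le7b^{3/2}k$.

For $j\le M$ there is a unique $\kappa_j\in[\kappa_*,k]$ with $\mu_j(\kappa_j)=k^2$. These numbers do not increase with $j$, and $\kappa_1\ge k-1$ by \eqref{lower}. Put $\kappa_{M+1}=\kappa_*$, so that $\mu_{j+1}(\kappa_{j+1})\ge k^2$ for all $j\le M$. For some $j\le M$,
$$
\kappa_j-\kappa_{j+1}\ge\frac{bk/2-1}{7b^{3/2}k}\ge L,\qquad\text{where }L=\frac{b^{-1/2}}{20}\ge10^4R^2 .
$$
Take an integer $n\in[\kappa_j+1,\kappa_j+2]$. Since $\kappa_*\ge15k/16$, inequalities \eqref{mono} give
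$$
k^2+n<\mu_j(n)\le(k+3)^2,\qquad\mu_{j+1}(n)\ge k^2+\tfrac{15}8Lk .
$$

We apply Lemma \ref{l:gap} at $q$, with $\Lambda=(k+4)^2$, $g_-=2k$ and $g_+=Lk$. Its assumptions hold for large $k$, since then $\Lambda\le E_n$ and $2Lk^2>4(70R)^2(k+2)^2$. Thus $\NN_q(n,(k+4)^2)=j$. On the other hand, Lemma \ref{l:pcount} gives
$$
\NN_p(n,k^2)\le\NN_0(n,k^2+n)\le j-1 .
$$
This proves \eqref{mis2}. \qed

\section{Control of the axisymmetric modes by $\rho$}\label{s:con}

\begin{proposition}\label{p:con}
For every $m\ge1$ there are $\rho$ satisfying \eqref{rho} and $\eps<\eps_0(b)$ such that $q$ is an equilibrium and $a_{0,m}(q)<0$.
\end{proposition}

In this section the implied constants may depend on $m$.

\subsection{Reduction to finitely many functionals}

By \eqref{flux}, $q$ is an equilibrium if and only if the number
$$
F_0=\int rr'\Omega_q^2\,dy-D\eps
$$
vanishes. By Lemma \ref{l:q}(a) and \eqref{ints}, the outer part contributes $O(\eps^{-2})$ to the integral. Also $D=O(\eps^{-2})$ and $I=O(\eps^{-1})$. So Lemma \ref{l:q}(d) gives, uniformly in $\rho$,
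\begin{equation}\label{lim0}
\eps^4F_0\to\Gamma_0(\rho)=\int_0^b\rho\rho'V_*^2\,ds\qquad(\eps\to0).
\end{equation}

Next we look for solutions of the linearization of \eqref{swirl}, \eqref{flux} at $q$ of the form $(\delta\Omega,\delta c)=e^{zt}(w,1)$, with $1\le z\le m+1$. The first equation reads
\begin{equation}\label{w}
zr^3w+\eps(r^2w)'+(r^2\Omega_q)'=(r^3w')' .
\end{equation}
Multiplying by a smooth approximation of $\operatorname{sign}w$ and integrating, we get
\begin{equation}\label{L1}
z\int r^3|w|\,dy\le\int|(r^2\Omega_q)'|\,dy=O(\eps^{-1}).
\end{equation}
The same argument shows that the homogeneous equation has no nonzero periodic solution. So \eqref{w} has a unique periodic solution, which is real and continuous in $z$. Integrating \eqref{w} gives $\int r^3w=0$. Hence $-z$ is an eigenvalue of $T$ on $\HH_0$ whenever $F_0=0$ and
$$
F(z):=2\int rr'\Omega_qw\,dy-zI-D=0 .
$$

\begin{lemma}\label{l:lim}
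Let $X_z$ be the solution of
\begin{equation}\label{X}
z\rho^3X+(\rho^2X)'+(\rho^2V_*)'=(\rho^3X')',\qquad X(0)=X(h_*)=0 .
\end{equation}
Then, uniformly in $\rho$ and in $z\in[1,m+1]$,
$$
\tfrac12\eps^5F(z)\to\Gamma_z(\rho)=\int_0^b\rho\rho'V_*X_z\,ds\qquad(\eps\to0).
$$
\end{lemma}

{\bf Proof}. Problem \eqref{X} is uniquely solvable, by the argument used for \eqref{L1}. The function $X(s)=\eps^4w(Y+s)$ satisfies the differential equation in \eqref{X} with $V$ in place of $V_*$. By \eqref{L1} it is bounded in $L^1(0,h)$. The equation is linear and regular, with bounded coefficients and source, so $X$ is bounded in $C^2$.

Consider $\Phi=r^3w'-\eps r^2w-r^2\Omega_q$. In the bore,
$$
\Phi=\eps^{-1}(\rho^3X'-\rho^2X-\rho^2V)=O(\eps^{-1}).
$$
Since $\Phi'=zr^3w$, estimate \eqref{L1} shows that $\Phi=O(\eps^{-1})$ everywhere. On the outer part, therefore,
$$
(w/\mathcal E)'=\frac{\Phi+r^2\Omega_q}{r^3\mathcal E}=O(\eps^{-1}r^{-3}).
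$$
By \eqref{L1}, $w=O(\eps^{-1})$ at some point of the belt. With \eqref{ints} this gives $w=O(\eps^{-3})$ on the whole outer part.

In particular $X(0)$ and $X(h)$ are $O(\eps)$. By compactness and the uniqueness for \eqref{X}, $X$ converges to $X_z$, uniformly in the parameters. The outer part contributes $O(\eps^{-3}|\log\eps|)$ to $F(z)$, and the bore contributes $2\eps^{-5}\int\rho\rho'VX\,ds$. \qed

\subsection{Choice of the corrugation}

The next lemma plays the role of the control of linear terms in \cite{Va}. Let $V^0$ and $X^0_z$ denote $V_*$ and $X_z$ for $\rho\equiv1$, and put $X_0^0=V^0$.

\begin{lemma}\label{l:ind}
The functionals
$$
\ell_j(\eta)=\int_0^b\eta'\,V^0X_j^0\,ds,\qquad j=0,1,\dots,m+1,
$$
are linearly independent on $C_c^\infty(0,b)$.
\end{lemma}

{\bf Proof}. On $[0,b]$ we have $V^0=J(e^s-1)$ and, for $j\ge1$,
$$
X_j^0=-\frac Jj\,e^s+C_j^+e^{k_j^+s}+C_j^-e^{k_j^-s},\qquad k_j^\pm=\frac{1\pm\sqrt{1+4j}}2 .
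$$
The condition $X_j^0(0)=0$ gives $C_j^++C_j^-=J/j\ne0$. The exponents $k_j^\pm$ differ from each other and from $0$ and $1$. So the functions $X^0_0,\dots,X^0_{m+1}$ are linearly independent on $[0,b]$.

If $\sum c_j\ell_j=0$, then $V^0\sum c_jX_j^0$ is constant on $[0,b]$. It vanishes at $s=0$, and $V^0>0$ on $(0,b]$. Hence $\sum c_jX_j^0=0$, and all $c_j$ are zero. \qed

\medskip
{\bf Proof of Proposition \ref{p:con}}. By Lemma \ref{l:ind} there are $\eta_0,\eta_1\in C_c^\infty(0,b)$ with
$$
\ell_0(\eta_0)=1,\quad\ell_0(\eta_1)=0,\qquad\ell_j(\eta_0)=0,\quad\ell_j(\eta_1)=(-1)^j\quad(1\le j\le m+1).
$$
Let $\rho=1+\xi(\eta_1+\tau\eta_0)$, where $|\tau|\le1$. The functions $V_*$ and $X_j$ depend continuously on $\rho$. So, as $\xi\to0$, uniformly in $\tau$,
$$
\xi^{-1}\Gamma_0(\rho)\to\tau,\qquad\xi^{-1}\Gamma_j(\rho)\to(-1)^j\quad(1\le j\le m+1).
$$

Fix a small $\xi>0$, so that in particular \eqref{rho} holds, and then a sufficiently small $\eps$. By \eqref{lim0} and Lemma \ref{l:lim}, the number $F_0$ has opposite signs at $\tau=\pm1$, while $(-1)^jF(j)>0$ for all $|\tau|\le1$ and $1\le j\le m+1$.

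Choose $\tau$ with $F_0=0$. Then $q$ is an equilibrium. The function $F$ has a zero in each interval $(j,j+1)$, $1\le j\le m$. So $T$ has at least $m$ negative eigenvalues on $\HH_0$. \qed

\section{Proof of the main results}\label{s:proof}

We prove Theorem \ref{main} in two steps.

\medskip
\emph{Step 1: choice of the parameters.} The numbers $R$ and $b$ are fixed by \eqref{R} and \eqref{b}. Proposition \ref{p:spec} gives $k_0$. By Lemma \ref{l:p0} we can choose $m$ such that $a_{0,m}(p)\ge k_0^2$ for all $\rho$ and $\eps$ under consideration. Only then do we choose $\rho$ and $\eps$, by Proposition \ref{p:con}. This determines the surface and the force \eqref{force}. The fields $p,q$ are equilibria, and $a_{0,m}(q)<0$.

\medskip
\emph{Step 2: contradiction.} Suppose that one of ({\bf i})--({\bf iii}) fails. Proposition \ref{p:obs} gives a sequence $(d_n)$ with $d_0\ge m$, adapted to $p$ and to $q$. Its level at $p$ satisfies
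$$
k_0^2\le a_{0,m}(p)\le\Lambda_p\le a_{0,d_0+1}(p)<\infty .
$$
The last number is finite because, by the proof of Lemma \ref{l:p0}, $T$ has infinitely many eigenvalues on $\HH_0$ at $p$. Put $k=\sqrt{\Lambda_p}$, and take $n_1,n_2$ from Proposition \ref{p:spec}.

If $\Lambda_q\le(k+4)^2$, then \eqref{level} gives
$$
\NN_p(n_1,k^2-1)\le d_{n_1}\le\NN_q(n_1,(k+4)^2),
$$
which contradicts \eqref{mis1}. If $\Lambda_q>(k+4)^2$, then \eqref{level} gives
$$
\NN_q(n_2,(k+4)^2)\le d_{n_2}\le\NN_p(n_2,k^2),
$$
which contradicts \eqref{mis2}. This proves the theorem for $\nu=1$, and by scaling for every $\nu>0$. \qed

\medskip
{\bf Proof of the Corollary}. Let $\MM$ be a normally hyperbolic $C^1$ inertial manifold. It is positively invariant and contains $\At$. Over $\At$ there is a continuous invariant splitting $\HH=T_u\MM\oplus E^s_u$, and
$$
\|DS^t(u)|_{E^s_u}\|\Big/\min_{w\in T_u\MM,\ |w|=1}|DS^t(u)w|\to0
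$$
uniformly as $t\to\infty$. The denominator equals $\alpha_t(u)$.

Let $v=u+w_1+w_2$, with $w_1\in T_u\MM$ and $w_2\in E_u^s$. Then $\MM$ contains a point $v'=u+w_1+o(|w_1|)$, and $S^tv'\in\MM$. Hence $\beta_t(u)$ is at most a constant times $\|DS^t(u)|_{E_u^s}\|$. So $\MM$ satisfies Definition \ref{d:NH}, contrary to ({\bf i}).

A bi-Lipschitz change of variables preserves the class of Lipschitz manifolds and changes $\alpha_t,\beta_t$ by bounded factors. It therefore preserves Definition \ref{d:NH}, and the second assertion follows. \qed

\section{Conclusion}

The long-time dynamics of a steadily forced viscous fluid on a closed surface need not admit a normally hyperbolic finite-dimensional reduction. Consequently, any construction of such a reduction for the two-dimensional NS equations must use the particular geometry of the domain. The general properties of the Stokes operator and of the nonlinear term are not sufficient.

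Two questions are left open. The first concerns the flat torus and plane domains. Our proof needs two equilibria with the same continuous symmetry. They coexist because the flux $c$ is a dynamical variable in \eqref{flux}, whereas on the flat torus it is conserved. The second question is whether the system constructed here has an inertial manifold that is not normally hyperbolic.

\section{Appendix}

{\bf Proof of Lemma \ref{l:G}}. Let $H_n\phi=v$. Take the inner product of this equation with $r^{-4}\phi$. Since $|r'|\le1$, differentiating the weight produces a term bounded by
$$
4\|\phi'/r^2\|\,\|\phi/r^3\|\le\tfrac12\|\phi'/r^2\|^2+8\|\phi/r^3\|^2 .
$$
Hence $\tfrac12\|\phi'/r^2\|^2+(n^2-8)\|\phi/r^3\|^2\le\|v/r\|\,\|\phi/r^3\|$. For large $n$ it follows that
\begin{equation}\label{weight}
n\|\phi'/r^2\|+n^2\|\phi/r^3\|\le C\|v/r\| .
\end{equation}
By \eqref{geo} and Lemma \ref{l:q}(a),
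$$
\|rGv\|\le\frac Cb\|v/r\|+C_b\big(\|\phi'/r^2\|+n\|\phi/r^3\|\big)\le\Big(\frac Cb+\frac{C_b}n\Big)\|v/r\| ,
$$
which proves the lemma. \qed

\medskip
The same computation applies to the deformed equation $H_n^\gamma\phi^\gamma=\omega^\gamma$ in Lemma \ref{l:qcount}. The deformation is confined to the belt, where $r=1$, $K=0$ and the deformed $Z'$ is bounded by $C_b$. There the integrand $|\phi'|^2$ is replaced by
$$
\re(g^2|\phi'|^2+gg'\phi'\bar\phi)\ge0.9|\phi'|^2-C_b|\phi|^2 .
$$
So \eqref{weight} holds for $\phi^\gamma$ and $\omega^\gamma$ when $n$ is large, and the bound on the deformed term $G$ follows.

\medskip
{\bf Proof of Lemma \ref{l:B}}. We use an Agmon estimate \cite{Ag}. Put $r_1=1-3b/2$, and choose $\delta=\delta(b)>0$ with $(1-2\delta^2)r_1^{-2}\ge(1-b)^{-2}$. Let $\chi=\max\{1,(r_1/r)^{\delta n}\}$. If $H_n\phi=\mu\phi$ with $\mu\le E_n$ and $\|\phi\|=1$, then
$$
\|(\chi\phi)'\|^2+\int\big(n^2r^{-2}-\mu-(\chi'/\chi)^2\big)\chi^2|\phi|^2\,r\,dy=0 .
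$$
Where $r<r_1$, the expression in parentheses is at least $\delta^2n^2$. Elsewhere it is at least $-E_n$, and $\chi=1$. Hence $\|\chi\phi\|\le C_b$.

On the set $\{r\le1-2b\}$ we have $r^{-3}\le C_be^{-n/C_b}\chi$ for large $n$. By \eqref{upper}, $v$ is a combination of at most $n$ orthonormal eigenfunctions. So
$$
\|r^{-3}v\|_{L^2(\{r\le1-2b\},\,r\,dy)}\le C_b\sqrt n\,e^{-n/C_b}\|v\| .
$$
By Lemma \ref{l:q}(a), the part of $in(\Omega-\Omega(0))v$ on this set has norm at most $\|v\|$ for large $n$. At $p$ this is all of $Bv$.

At $q$, the remaining part is supported in $|y|\le4b$, and by Lemma \ref{l:q}(b) its norm is at most $64Rn\|v\|$. Finally,
$$
\|\eps r^{-1}v'\|\le2\|v'\|\le2\sqrt{E_n}\,\|v\|\le3n\|v\| .
$$
The sum of the three bounds is at most $70Rn\|v\|$. \qed

\end{document}
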